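\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand\id{\mathrm{Id}}
\newcommand\M{\mathcal{M}}
\newcommand\C{\mathcal{C}}
\newcommand\CC{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Bialg{\mathrm{Bialg}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Sy{\mathfrak{S}}
\newcommand\Vect{\mathrm{Vec}}
\newcommand\yd{{}_{H}^{H}\mathcal{YD}}
\newcommand\oD{\overline{\Delta}}

\begin{document}
\title{Monadic Length and Combinatorial Rank in Drinfeld Centers}
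\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18C15, 16T05; Secondary 18M20, 17B67}

\begin{abstract}
For bialgebras over a field, the monadic decomposition of the primitive functor stops after at most two steps. Ardizzoni and Menini showed that for Yetter--Drinfeld modules over a Hopf algebra $H$ its length bounds the combinatorial rank, and they asked for which $H$ all objects have rank at most one. We answer this question for every semisimple $H$ in characteristic zero. Unless $H$ is the base field, some finite-dimensional Yetter--Drinfeld module has infinite combinatorial rank, and the decomposition never stops. More generally, the Drinfeld center of every non-trivial spherical fusion category contains an object of infinite rank. The proof attaches a contragredient Lie algebra to invariant relations of a Nichols algebra and shows that its derived length is a lower bound for the rank.
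\end{abstract}

\keywords{Monadic decomposition, Combinatorial rank, Nichols algebras, Fusion categories, Contragredient Lie algebras}
\maketitle
\tableofcontents

\section*{Introduction}

Let $H$ be a finite-dimensional Hopf algebra over a field $\Bbbk$ and let $\M=\yd$ be its category of Yetter--Drinfeld modules. The functor $P:\Bialg(\M)\to\M$ of primitive elements has the tensor bialgebra functor $\widetilde T$ as a left adjoint. Passing to the algebras over the monad $P\widetilde T$, and repeating the operation, gives the \emph{monadic decomposition}
\begin{equation*}
\xymatrixcolsep{1.3cm}\xymatrixrowsep{0.7cm}
\xymatrix{\Bialg(\M)\ar@<.5ex>[d]^{P}&\Bialg(\M)\ar@<.5ex>[d]^{P_1}\ar[l]_{\id}&\Bialg(\M)\ar@<.5ex>[d]^{P_2}\ar[l]_{\id}&\cdots\ar[l]\\
\M\ar@<.5ex>@{.>}[u]^{\widetilde T}&\M_1\ar@<.5ex>@{.>}[u]^{\widetilde T_1}\ar[l]&\M_2\ar@<.5ex>@{.>}[u]^{\widetilde T_2}\ar[l]&\cdots\ar[l]}
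\end{equation*}
Its length is the least $N$, if any, for which $\widetilde T_N$ is fully faithful. For $H=\Bbbk$ the length is at most two and $\M_2$ is the category of (restricted) Lie algebras, see \cite{AGM,AM-MM} and \cite[Remark 7.8]{AM}. A finite length for another $H$ would provide a notion of Lie algebra in $\M$, defined by finitely many layers of operations, together with one half of a Milnor--Moore theorem.

Ardizzoni and Menini \cite{AM} related this problem to Kharchenko's \emph{combinatorial rank} \cite{Kh,Ar}. The rank $\kappa(V)$ counts how many times one must divide the tensor algebra of $V$ by its primitive elements of degree at least two in order to reach the Nichols algebra. They proved that the monadic length bounds $\kappa(V)$ for every $V$. They then asked whether the rank is bounded in a given category, whether such a bound forces the decomposition to stop, and which $H$ have all their Yetter--Drinfeld modules of rank at most one \cite[Introduction, Example 7.7, Remark 7.8]{AM}. The computations that we know concern particular braidings, such as those of small quantum groups \cite{KA,KD} and those in \cite[Section 7]{Ar}, and they give finite values.

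We settle these questions for all semisimple Hopf algebras in characteristic zero. \emph{If $H\neq\Bbbk$, then some finite-dimensional object of $\yd$ has infinite combinatorial rank, and no stage of the monadic decomposition is idempotent.} The length is therefore at most two or infinite, and it is finite only in the classical case. The statement about the rank holds, more generally, in the Drinfeld center of any non-trivial spherical fusion category over $\CC$.

Our model is the quantum Frobenius map of Lusztig \cite[Chapter 35]{Lu}, by which divided powers generate a Lie algebra modulo the small quantum group. That construction was extended to finite-dimensional Nichols algebras of diagonal type by Angiono \cite{An} and by Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR}. It rests on root vectors, which an arbitrary $H$ does not provide. We isolate the property of divided powers that is needed, and we show that the coevaluation of any simple object with twist $\pm1$ has it. The role of the Cartan integers is then played by real numbers read off from a representation of the pure braid group on three strands.

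\subsection*{Description of the main results}

Section \ref{sec:1} recalls the combinatorial rank and its relation with the monadic length. In Section \ref{sec:2} we introduce \emph{normal elements} and prove that each step towards the Nichols algebra removes at most one step of the derived series of a Lie algebra of normal elements.

In Section \ref{sec:3} we attach a matrix $A$ to a family of pairs of normal elements. Theorem \ref{thm:lie} states that $\kappa(V)$ is at least the derived length of the positive part of the contragredient Lie algebra $\mathfrak g(A)$.

Section \ref{sec:4} is the core of the paper. It constructs normal elements of degree two in a modular category and determines the signs of the entries of $A$. The outcome is Theorem \ref{thm:modular}: two simple objects with twist $\pm1$ which do not centralize each other give an object of infinite rank. For unitary categories the argument is elementary. In general it uses the Hodge structures on conformal blocks constructed by Godfard \cite{Go1,Go2}.

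Section \ref{sec:5} treats divided powers in the same framework, as this is needed for certain twisted doubles of finite groups. In Section \ref{sec:6} we prove the results announced above (Theorems \ref{thm:center} and \ref{thm:hopf}), extend them to a class of non-semisimple Hopf algebras, and indicate what remains open.

\section{Monadic Decomposition and Combinatorial Rank}\label{sec:1}

Fusion categories are defined over $\CC$, and we suppress associativity constraints. We follow the terminology of \cite{EGNO} and write $d(X)$ for the Frobenius--Perron dimension. Two objects \emph{centralize} each other if their double braiding $c^2$ is the identity.

Let $(V,c)$ be a braided object in an abelian monoidal category with exact tensor product. We write $c_1,c_2,\dots$ for the generators of the braid group acting on $V^{\otimes n}$. Let $T=T(V)$ be the graded braided bialgebra in which $V$ is primitive, and let $T^+$ be its part of positive degree. The components of the coproduct are denoted by $\Delta_{r,s}$ and the reduced coproduct by $\oD$. The quantum symmetrizer is a bialgebra map $\Sy:T\to\Sh(V)$ to the quantum shuffle algebra. We denote its kernel by $J$. Its image $\mathcal B(V)\cong T/J$ is the Nichols algebra, see \cite{HS}.

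\begin{definition}[\cite{Kh,Ar}]
Set $K_0=0$. Let $K_{j+1}\subseteq T$ be the ideal generated by $K_j$ and by the preimages of the homogeneous primitives of $T/K_j$ of degree at least two. The \emph{combinatorial rank} $\kappa(V)$ is the least $j$ such that $K_j=K_{j+1}$, or $\infty$ if there is none.
\end{definition}

One has $K_j\subseteq J$, and the lowest non-zero component of $J/K_j$ is primitive. Hence $\kappa(V)\leq j$ if and only if $K_j=J$. Moreover $J_n\subseteq K_{n-1}$, so the Nichols algebra of an object of infinite rank is not finitely presented.

\begin{lemma}\label{lem:retract}
1) Exact faithful monoidal functors preserve the combinatorial rank of braided objects.

2) If $W$ is a retract of $V$, through morphisms commuting with the braidings, then $\kappa(W)\leq\kappa(V)$.
\end{lemma}

\begin{proof}
In each degree $K_j$ is built from $c$ by tensor products, kernels, images and finite sums. This proves 1). By induction on $j$, a morphism of braided objects maps $K_j$ into $K_j$. So in 2) the object $K_{j+1}/K_j$ for $W$ is a retract of the one for $V$.
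\end{proof}

\begin{theorem}[{\cite[Example 7.1 and Theorem 7.5]{AM}}]\label{thm:AM}
Let $H$ be a finite-dimensional Hopf algebra. If the adjunction $(\widetilde T_N,P_N)$ is idempotent, for instance if $\widetilde T_N$ is fully faithful, then $\kappa(V)\leq N$ for every $V\in\yd$.
\end{theorem}

\section{Normal Elements and Derived Series}\label{sec:2}

In this section and the next, $V$ is an object of a braided fusion category $\C$. Let $R$ be a connected graded bialgebra in $\C$, and let $R'$ be the subalgebra generated by $R_1$. An \emph{invariant element} of $R$ is a morphism $\psi:\one\to R$. It defines a derivation $\ad\psi:R\to R$, the difference of left and right multiplication by $\psi$. The braiding with $\one$ is trivial, so for $\psi$ of positive degree
\begin{equation}\label{eq:ad}
\Delta\circ\ad\psi=\bigl(\ad\psi\otimes\id+\id\otimes\ad\psi+\ad(\oD\psi)\bigr)\circ\Delta .
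\end{equation}
Here $\ad(\oD\psi)$ is taken in the braided tensor product algebra $R\otimes R$.

\begin{definition}
A homogeneous invariant element $\psi$ of degree at least two is \emph{normal} if $\oD\psi$ factors through $R'\otimes R'$ and $\ad\psi$ preserves $R'$.
\end{definition}

For the second condition it suffices that $\ad\psi$ maps $R_1$ into $R'$.

\begin{lemma}\label{lem:bracket}
The commutator of two normal elements is normal.
\end{lemma}

\begin{proof}
The derivation $\ad[\psi,\psi']=[\ad\psi,\ad\psi']$ preserves $R'$. Put $\omega=\oD\psi$ and $\omega'=\oD\psi'$. By \eqref{eq:ad},
\[
\oD[\psi,\psi']=(\ad\psi\otimes\id+\id\otimes\ad\psi)\omega'-(\ad\psi'\otimes\id+\id\otimes\ad\psi')\omega+[\omega,\omega'],
\]
and each term lies in $R'\otimes R'$.
\end{proof}

We use two bialgebras $R$. The first is $\Sh(V)$, for which $R'=\mathcal B(V)$. The second is the graded dual $T^*$, for which $R'=J^\perp$. A homogeneous invariant element of $T^*$ is a morphism $\psi:T_n\to\one$, extended by zero. We use the bracket
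\[
[\psi,\psi']=(\psi\otimes\psi'-\psi'\otimes\psi)\Delta .
\]
It is the commutator of $T^*$, up to a sign that depends on the convention for duals. For $n\geq2$, the element $\psi$ is normal if and only if
\begin{itemize}
\item[(N1)] $\psi$ vanishes on $T^+J+JT^+$;
\item[(N2)] $\partial_\psi:=(\psi\otimes\id)\Delta_{n,1}-(\id\otimes\psi)\Delta_{1,n}:T_{n+1}\to V$ vanishes on $J_{n+1}$.
\end{itemize}

For a Lie algebra $\mathfrak l$ we set $\mathfrak l^{(0)}=\mathfrak l$ and $\mathfrak l^{(j+1)}=[\mathfrak l^{(j)},\mathfrak l^{(j)}]$. The \emph{derived length} is the least $j$ with $\mathfrak l^{(j)}=0$, or $\infty$.

\begin{proposition}\label{pro:derived}
Let $\mathfrak l$ be a Lie algebra spanned by normal elements of $T^*$. If $\kappa(V)\leq k$, then every element of $\mathfrak l^{(k)}$ vanishes on $J$.
\end{proposition}

\begin{proof}
Let $\Gamma_j\subseteq T^*$ be the subalgebra generated by $J^\perp$ and $\mathfrak l^{(j)}$. By Lemma \ref{lem:bracket} it is a graded sub-bialgebra, so $\Gamma_j^\perp$ is an ideal of $T$. We prove by induction that $K_j\subseteq\Gamma_j^\perp$. This is clear for $j=0$.

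Suppose it holds for $j$. Let $n\geq2$ and let $Q\subseteq T_n$ be the preimage of the primitives of $T/K_j$. Then $\oD(Q)\subseteq K_j\otimes T+T\otimes K_j$, so $(\Gamma_j^+)^2$ annihilates $Q$. The algebra $\Gamma_{j+1}$ is generated by its part of degree one and by commutators of elements of $\Gamma_j^+$. Thus its part of degree $n$ lies in $(\Gamma_j^+)^2$, and $Q\subseteq\Gamma_{j+1}^\perp$. Since also $K_j\subseteq\Gamma_j^\perp\subseteq\Gamma_{j+1}^\perp$, we get $K_{j+1}\subseteq\Gamma_{j+1}^\perp$.

If $\kappa(V)\leq k$, then $J=K_k\subseteq\Gamma_k^\perp$.
\end{proof}

\section{Connection to contragredient Lie algebras}\label{sec:3}

To use Proposition \ref{pro:derived} we must show that iterated commutators do not vanish on $J$. We do this by means of lowering operators, which come from normal elements of $\Sh(V)$.

We first recall some facts from \cite[Chapter 1]{Kac}. Let $A=(a_{ij})_{i,j\in I}$ be any finite complex matrix. The Lie algebra $\widetilde{\mathfrak g}(A)$ is generated by $\mathfrak h$ and elements $e_i,f_i$, with $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$ and $[\alpha_i^\vee,e_j]=a_{ij}e_j$. The $e_i$ generate a free Lie algebra $\mathfrak f$, graded by $\bigoplus_i\mathbb N\alpha_i$. The contragredient Lie algebra $\mathfrak g(A)$ is the quotient by the largest ideal meeting $\mathfrak h$ trivially. We write $\mathfrak n(A)=\mathfrak f/\mathfrak r$ for the image of $\mathfrak f$. It does not change when the rows of $A$ are multiplied by non-zero scalars.

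For $u\in\mathfrak f$, let $u_{[i]}$ be the coefficient of $e_i$ and let $F_iu$ be the component of $[u,f_i]$ in $\mathfrak f$. Then $F_ie_j=0$, and for homogeneous $u,v$
\begin{equation}\label{eq:F}
F_i[u,v]=[F_iu,v]+[u,F_iv]+u_{[i]}\langle\alpha_i^\vee,\deg v\rangle v-v_{[i]}\langle\alpha_i^\vee,\deg u\rangle u .
\end{equation}
A graded ideal of $\mathfrak f$ which lies in $[\mathfrak f,\mathfrak f]$ and is stable under all the $F_i$ is an ideal of $\widetilde{\mathfrak g}(A)$. It is therefore contained in $\mathfrak r$.

Now write $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$ with each $V_\lambda$ simple. This grades $T$, $J$ and $\Sh(V)$ by $\mathbb N^\Lambda$. We identify $\lambda$ with the corresponding basis vector.

\begin{definition}
A \emph{Frobenius datum} on $V$ is a finite family $(\beta_i,\xi_i,\varphi_i)_{i\in I}$ such that:
\begin{itemize}
\item the $\beta_i\in\mathbb N^\Lambda$ have total degree at least two and pairwise disjoint supports;
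\item $\xi_i:\one\to\Sh(V)_{\beta_i}$ is a normal element of $\Sh(V)$;
\item $\varphi_i:T_{\beta_i}\to\one$ is a normal element of $T^*$ which does not vanish on $J$.
\end{itemize}
\end{definition}

Given such a datum, we use semisimplicity to choose two homogeneous lifts along $\Sy$. The first is a lift $\omega_i:\one\to T^+\otimes T^+$ of $\oD\xi_i$. The second is a lift $V\to T$ of $\ad\xi_i|_V$, which we extend to a derivation $D_i$ of $T$. Then $\Sy D_i=\ad\xi_i\circ\Sy$, whence $D_i(J)\subseteq J$. Put
\begin{equation}\label{eq:Psi}
\Psi_i=\Delta D_i-(D_i\otimes\id+\id\otimes D_i)\Delta-\ad\omega_i\circ\Delta .
\end{equation}
This is a derivation from $T$ to $T\otimes T$, regarded as a bimodule through $\Delta$. By \eqref{eq:ad} it is killed by $\Sy\otimes\Sy$. On $V$ it equals $\oD D_i-\ad\omega_i\circ\Delta$, so
\begin{equation}\label{eq:PsiV}
\Psi_i(V)\subseteq J\otimes T^++T^+\otimes J .
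\end{equation}
The morphism $(\varphi_i\otimes\id-\id\otimes\varphi_i)\Psi_i|_V$ preserves the grading. Hence it acts on each $V_\lambda$ by a scalar $h_{i\lambda}$. The \emph{matrix of the datum} is
\[
a_{ij}=\sum_{\lambda}h_{i\lambda}\,\beta_j(\lambda).
\]
If $\lambda$ is not in the support of $\beta_i$, no term of $\ad\omega_i\circ\Delta|_{V_\lambda}$ has a tensor factor of degree $\beta_i$. In that case
\begin{equation}\label{eq:h}
\partial_{\varphi_i}D_i|_{V_\lambda}=h_{i\lambda}\id .
\end{equation}

\begin{theorem}\label{thm:lie}
If $V$ carries a Frobenius datum with matrix $A$, then $\kappa(V)$ is at least the derived length of $\mathfrak n(A)$.
\end{theorem}

\begin{proof}
Let $u\mapsto\varphi(u)$ be the Lie algebra map on $\mathfrak f$ with $\varphi(e_i)=\varphi_i$. By Lemma \ref{lem:bracket}, $\varphi(u)$ is normal for every homogeneous $u$. We claim that
\begin{equation}\label{eq:claim}
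\varphi(u)\circ D_i=\varphi(F_iu)\quad\text{on }J,\qquad\text{for all }u\in\mathfrak f,\ i\in I.
\end{equation}
For $u=e_j$ both sides vanish. Indeed, $D_i$ kills $T_0$ and raises degrees by $\beta_i$, and $\beta_j-\beta_i$ is never a non-zero element of $\mathbb N^\Lambda$.

Suppose that \eqref{eq:claim} holds for homogeneous $u$ and $v$, and put $\psi=\varphi(u)$, $\psi'=\varphi(v)$. By \eqref{eq:Psi},
\[
[\psi,\psi']D_i=[\psi D_i,\psi']+[\psi,\psi'D_i]+(\psi\otimes\psi'-\psi'\otimes\psi)(\ad\omega_i\circ\Delta+\Psi_i).
\]
Since $\ad\psi$ and $\ad\psi'$ preserve $J^\perp$, the first two terms agree on $J$ with $\varphi([F_iu,v]+[u,F_iv])$. Next, $\Delta(J)\subseteq J\otimes T+T\otimes J$ and both factors of $\omega_i$ have positive degree. By (N1), the term containing $\omega_i$ therefore vanishes on $J$.

It remains to compute $(\psi\otimes\psi')\Psi_i$. By \eqref{eq:PsiV} we can write $\Psi_i|_V=\chi'+\chi''$, with homogeneous morphisms $\chi':V\to J\otimes T^+$ and $\chi'':V\to T^+\otimes J$. On $V^{\otimes n}$ the derivation $\Psi_i$ is a sum over the $n$ factors. In each summand we apply $\chi'+\chi''$ to one factor, apply $\Delta$ to the others, and multiply in $T\otimes T$.

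Consider the contribution of $\chi'$. By (N1), $\psi$ kills every term in which one of the other factors goes to the left leg. In the remaining term the braiding disappears, because $\psi$ takes values in $\one$. So this contribution is $\psi'\circ h'$, where $h'$ is the derivation of $T$ extending $(\psi\otimes\id)\chi'$.

The image of $V_\lambda$ under $\chi'$ has total degree $\beta_i+\lambda$, while the degree of $\psi$ is a non-empty sum of $\beta_j$'s. The supports are disjoint and each $\beta_j$ has total degree at least two. Hence $h'=0$ unless $u$ is a multiple of $e_i$. Moreover $(\varphi_i\otimes\id)\chi''=0$, since it takes values in $J_1=0$. Thus $h'=u_{[i]}h_i'$, where $h_i'$ is the derivation extending $(\varphi_i\otimes\id)\Psi_i|_V$. The contribution of $\chi''$ is computed in the same way, and we obtain
\[
(\psi\otimes\psi')\Psi_i=u_{[i]}\,\psi'h_i'+v_{[i]}\,\psi h_i'',
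\]
where $h_i''$ extends $(\id\otimes\varphi_i)\Psi_i|_V$. The derivation $h_i'-h_i''$ acts on $T_{\beta_j}$ by $a_{ij}$. Therefore
\[
(\psi\otimes\psi'-\psi'\otimes\psi)\Psi_i=u_{[i]}\langle\alpha_i^\vee,\deg v\rangle\psi'-v_{[i]}\langle\alpha_i^\vee,\deg u\rangle\psi .
\]
Comparing with \eqref{eq:F}, we get \eqref{eq:claim} for $[u,v]$. The claim follows by induction.

Let $\mathfrak k$ be the set of $u\in\mathfrak f$ such that $\varphi(u)$ vanishes on $J$. It is graded, because the $\beta_j$ are linearly independent. It is an ideal by normality, and it contains no $e_i$. By \eqref{eq:claim} and $D_i(J)\subseteq J$, it is stable under every $F_i$. Hence $\mathfrak k\subseteq\mathfrak r$. If $\kappa(V)\leq k$, Proposition \ref{pro:derived} gives $\mathfrak f^{(k)}\subseteq\mathfrak k$, so $\mathfrak n(A)^{(k)}=0$.
\end{proof}

The next lemma shows that we need no information about the diagonal of $A$.

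\begin{lemma}\label{lem:free}
Fix $b_1,b_2\in\CC$ and real numbers $b_{rs}\leq0$, for $r,s\in\{1,2\}$, with $b_{12},b_{21}<0$. Let $I=I_1\sqcup I_2$ with $|I_1|=|I_2|=2k$. For $i\in I_r$ and $j\in I_s$ put $a_{ii}=b_r$ and $a_{ij}=b_{rs}$ if $i\neq j$. If $k$ is large enough, then $\mathfrak n(A)$ is not solvable.
\end{lemma}

\begin{proof}
After multiplying the rows in $I_2$ by $b_{12}/b_{21}$, we may assume that $A$ is symmetric. Then $\mathfrak g(A)$ has a non-degenerate invariant form with $(\alpha_i|\alpha_j)=a_{ij}$ \cite[Theorem 2.2]{Kac}. Split $I$ into two subsets, each containing $k$ elements of $I_1$ and $k$ elements of $I_2$. Let $\gamma_1,\gamma_2$ be the corresponding sums of simple roots.

Both $\gamma_1$ and $\gamma_2$ are roots. Indeed, let $0\neq u\in\mathfrak g_\gamma$ with $\gamma$ positive, and suppose that $i$ is not in the support of $\gamma$. Then $[[e_i,u],f_i]=(\alpha_i|\gamma)u$. This is non-zero as soon as the support of $\gamma$ meets the part $I_r$ that does not contain $i$. So we may start with one index from each part and add the others one at a time.

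Choose $E_r\in\mathfrak g_{\gamma_r}$ and $E_r^-\in\mathfrak g_{-\gamma_r}$ with $(E_r|E_r^-)=1$. Then $[E_r,E_r^-]$ acts on $\mathfrak g_\gamma$ by $(\gamma_r|\gamma)$. Also $[E_r,E_s^-]=0$ for $r\neq s$, since $\gamma_1-\gamma_2$ is not a root. Let $A'=(a'_{rs})$ with $a'_{rs}=(\gamma_r|\gamma_s)$. The relations between $E_1$ and $E_2$ form a graded ideal of the free Lie algebra, stable under the operators \eqref{eq:F} for $A'$. So the Lie algebra generated by $E_1,E_2$ maps onto $\mathfrak n(A')$.

Each entry of $A'$ equals $k^2\sum_{r,s}b_{rs}+O(k)$, so it has negative real part for large $k$. By the theorem of Gabber and Kac \cite[Proposition 9.11]{Kac}, the ideal $\mathfrak r$ of $A'$ is generated in degrees $(n_1,n_2)$ with $n_1+n_2\geq2$ and
\[
n_1(n_1-1)a'_{11}+2n_1n_2a'_{12}+n_2(n_2-1)a'_{22}=0 .
\]
There are no such degrees. Thus $\mathfrak n(A')$ is free on two generators, and $\mathfrak n(A)$ is not solvable.
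\end{proof}

\section{Example on modular categories}\label{sec:4}

In this section $\C$ is a modular category with twist $\theta$. In particular $\one$ is the only simple object which centralizes all objects.

For simple objects $Z,X_1,\dots,X_n$, the pure braid group $PB_n$ acts on the space $\Hom(Z,X_1\otimes\cdots\otimes X_n)$. Fusing the factors from the left writes this space as a direct sum of tensor products of spaces $\Hom(Z,X\otimes Y)$ with $X,Y,Z$ simple. Gradings of the latter thus induce a grading of the former.

\begin{theorem}[Godfard \cite{Go1,Go2}]\label{thm:godfard}
The spaces $\Hom(Z,X\otimes Y)$ can be graded by $\mathbb Q^2$ in such a way that every $U=\Hom(Z,X_1\otimes\cdots\otimes X_n)$ has the following properties.
\begin{itemize}
\item[(G1)] $U$ is a semisimple $PB_n$-module.
\item[(G2)] $U$ has an invariant Hermitian form for which the graded pieces are mutually orthogonal and definite.
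\item[(G3)] The invariants of $PB_n$ form a graded subspace.
\end{itemize}
\end{theorem}

Property (G1) is \cite[Theorem 1.1]{Go2}. The main theorem of \cite{Go1} states that the associated flat bundles, on smooth proper compactifications of the moduli stacks, carry polarizable complex variations of Hodge structure compatible with gluing. The grading above is the Hodge decomposition at the maximally degenerate curve given by the bracketing. Property (G2) is polarizability, and (G3) is the theorem of the fixed part \cite[Theorem 7.22]{Sch}. The forms in (G2) are not known to be compatible with gluing, and we do not assume this. If $\C$ is unitary, the theorem holds with the trivial grading.

Let $X$ be a simple object with $\theta_X^2=1$. Choose $\iota:\one\to X^*\otimes X$ and $\pi:X^*\otimes X\to\one$ with $\pi\iota=1$. The condition on the twist gives $c^2\iota=\iota$ and $\pi c^2=\pi$. For a simple object $Y$ put
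\[
U=\Hom(Y,X^*\otimes X\otimes Y),\qquad u=\iota\otimes\id_Y,\qquad u^*(a)=(\pi\otimes\id_Y)a\in\CC .
\]
Let $u_0$ be the projection of $u$ onto the invariants of $PB_3$, which is defined by (G1). We set
\[
p(X,Y)=u^*(u_0).
\]

\begin{proposition}\label{pro:quadratic}
Let $V=\bigoplus_\lambda V_\lambda$ have two distinct summands $V_\mu=X^*$ and $V_\nu=X$, where $\theta_X^2=1$. Put $\beta=\mu+\nu$, $\xi=\iota-c\iota$ and $\varphi=\pi-\pi c$. Then $(\beta,\xi,\varphi)$ is a Frobenius datum, and for $\lambda\neq\mu,\nu$ the associated scalar is
\[
h_\lambda=-4\bigl(1-p(X,V_\lambda)\bigr).
\]
\end{proposition}

\begin{proof}
We have $c\xi=-\xi$, $\varphi c=-\varphi$ and $\varphi\xi=2$. So $\xi$ factors through $J_2=\ker(1+c)$, and $\varphi$ does not vanish on $J$. The conditions on $\oD\xi$ and $\oD\varphi$ are automatic in degree two.

Fix any $\lambda\in\Lambda$, and put $Y=V_\lambda$ and $E=\Hom(Y,(V^{\otimes3})_{\beta+\lambda})$. By (G1), $E$ is semisimple over $PB_3$, hence also over the braid group. Set
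\[
t=c_1c_2,\qquad s=c_1c_2c_1,\qquad \tau=1+t+t^2 .
\]
The full twist $s^2=t^3$ acts on $E$ by $\theta_Y(\theta_X^2\theta_Y)^{-1}=1$. Thus on $E$ we have $c_1=t^{-1}s$, $c_2=st^{-1}$ and $c_2c_1=sts$, so that
\[
\Delta_{1,2}=1+t^{-1}s+t,\qquad\Delta_{2,1}=1+st^{-1}+sts .
\]
The operator $\Sy_3=(1+c_2)\Delta_{1,2}$ commutes with $s$, because conjugation by $s$ exchanges $c_1$ and $c_2$. Moreover
\begin{equation}\label{eq:S3}
\Sy_3w=(1+s)\tau w\qquad\text{whenever }sw=w .
\end{equation}
Write $E=E_0\oplus E_1$, where $E_0=\{w\mid tw=w,\ sw=-w\}$ is the isotypic component of the sign representation and $E_1$ is the sum of the others.

Let $v=\xi\otimes\id_Y\in E$, and let $v^*$ be the linear form on $E$ given by $\varphi\otimes\id_Y$. By naturality of the braiding, $\id_Y\otimes\xi=tv$ and $\id_Y\otimes\varphi=v^*t^{-1}$. From $c_1v=-v$ and $v^*c_1=-v^*$ we get $sv=-tv$ and $v^*s=-v^*t^{-1}$. These relations give
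\begin{align}
\ad\xi|_Y&=(1+c_2+c_1c_2)v-(1+c_1+c_2c_1)tv=(1+s)t^{-1}v=(1+s)\tau v,\label{eq:adxi}\\
\partial_\varphi|_E&=v^*\Delta_{2,1}-v^*t^{-1}\Delta_{1,2}=-v^*t(1+s)=-v^*\tau(1+s).\label{eq:dphi}
\end{align}

\emph{The element $\xi$ is normal.} Write $v=v_0+v_1$ with $v_r\in E_r$. Since $E_1$ has no sign quotient, $E_1=(1+s)E_1+(1-t)E_1$. As $\tau(1-t)=0$, there is $w\in E_1$ with $sw=w$ and
\[
\tau w=\tau v_1=\tau v-3v_0 .
\]
We have $(1+s)v_0=0$. By \eqref{eq:S3} and \eqref{eq:adxi}, it follows that $\Sy_3w=\ad\xi|_Y$. So $\ad\xi$ maps $Y$ into $\mathcal B(V)$, and we may take $D|_Y=w$.

\emph{The element $\varphi$ is normal.} It suffices to show that $\partial_\varphi$ kills every $g\in E$ with $\Sy_3g=0$. Put $g'=(1+s)g$. Then $g'\in E_1$, $sg'=g'$ and $\Sy_3g'=0$. By \eqref{eq:S3}, $(1+s)\tau g'=0$. Hence $\tau g'\in E_0\cap E_1=0$, and \eqref{eq:dphi} gives $\partial_\varphi g=0$.

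\emph{The scalar $h_\lambda$.} Let $\lambda\neq\mu,\nu$. By \eqref{eq:h} and \eqref{eq:dphi},
\[
h_\lambda=-2v^*(\tau w)=-2v^*(\tau v)+6v^*(v_0).
\]
Now $E$ is the direct sum of six spaces, one for each ordering of $\mu,\nu,\lambda$, and $U$ is one of them. The form $v^*=u^*-u^*c_1$ vanishes on those in which $\lambda$ is not last. Hence $v^*(\tau v)=v^*(v)=2$. The symmetric group $S_3$ acts on the invariants of $PB_3$, and $v=u-c_1u$. Therefore
\[
v_0=\tfrac13\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,\sigma u_0,\qquad v^*(v_0)=\tfrac23\,p(X,Y).
\]
Thus $h_\lambda=-4+4p(X,Y)$.
\end{proof}

We next show that $p(X,Y)<1$ unless $X$ centralizes $Y$. In a unitary category this is immediate, since $u^*$ is then proportional to the scalar product with $u$. In general we need to construct a Hermitian form with this property, and we use the following estimate.

Let $Z,W_1,\dots,W_n$ be simple objects. The monodromies of $Z$ around the $W_j$ are the automorphisms $(c_{j-1}\cdots c_1)^{-1}c_j^2(c_{j-1}\cdots c_1)$ of $Z\otimes W_1\otimes\cdots\otimes W_n$. The corresponding braids generate a normal subgroup of $PB_{n+1}$, namely the kernel of forgetting the first strand.

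\begin{lemma}\label{lem:decay}
There is a constant $0\leq\rho<1$, depending only on $\C$, with the following property. Let $K\subseteq Z\otimes W_1\otimes\cdots\otimes W_n$ be the largest subobject fixed by these monodromies. If at least $l\geq1$ of the $W_j$ do not centralize $Z$, then $d(K)\leq\rho^{\,l}d(Z)\prod_jd(W_j)$.
\end{lemma}

\begin{proof}
Let $m$ be the largest dimension of a simple object and put $\rho=1-m^{-3}$. Let $R=W_2\otimes\cdots\otimes W_n$, and let $K'\subseteq Z\otimes R$ be the analogous subobject. Then
\[
c_1(K)=(W_1\otimes K')\cap\bigl(\ker(c^2-1)\otimes R\bigr)\subseteq W_1\otimes Z\otimes R .
\]
In particular $d(K)\leq d(W_1)d(K')$. By induction on $n$, it is enough to gain a factor $\rho$ when $W_1$ does not centralize $Z$.

Filter $R$ with simple quotients $R_i$. The induced filtration of $K'$ has quotients $K_i'\subseteq Z\otimes R_i$. That of $c_1(K)$ has quotients contained in $(W_1\otimes K_i')\cap(\ker(c^2-1)\otimes R_i)$. Suppose that $K_i'\neq0$. Then the mate $K_i'\otimes R_i^*\to Z$ of the inclusion is an epimorphism, since $Z$ is simple. If $(c^2-1)\otimes\id$ killed $W_1\otimes K_i'$, then $c^2-1$ would therefore kill $W_1\otimes Z$. So the intersection is a proper subobject of $W_1\otimes K'_i$, an object of dimension at most $m^3$. Its dimension is thus at most $\rho\,d(W_1)d(K'_i)$. Summing over $i$ gives the result.
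\end{proof}

\begin{proposition}\label{pro:positive}
Let $X,Y$ be simple objects with $\theta_X^2=1$. Then $p(X,Y)$ is real and $0\leq p(X,Y)\leq1$. If $X$ does not centralize $Y$, then $p(X,Y)<1$.
\end{proposition}

\begin{proof}
We first construct a form on $U$ as in (G2) for which $u$ is orthogonal to $\ker u^*$.

Let $W=W_1\otimes\cdots\otimes W_n$, where every simple object of $\C$ occurs exactly $l$ times among the $W_j$. For a simple object $L$ put $M_L=\Hom(L,Y\otimes W)$ and
\begin{align*}
\mathbb U_L&=\Hom(L,X^*\otimes X\otimes Y\otimes W)\\
&=\bigoplus_Z\Hom(Z,X^*\otimes X)\otimes\Hom(L,Z\otimes Y\otimes W).
\end{align*}
Let $\mathbb U_L'$ be the sum of the terms with $Z\neq\one$. Composition embeds $U\otimes M_L$ in $\mathbb U_L$, compatibly with the gradings and with the action of $PB_3$ on the first three strands. Under this embedding $u\otimes M_L$ lies in the term $Z=\one$, and $\ker u^*\otimes M_L$ lies in $\mathbb U'_L$.

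Let $\Phi\subseteq PB_{n+3}$ be the group of braids in which the first two strands travel together around the others. On the term indexed by $Z$ it acts by the monodromies of $Z$. It thus acts trivially for $Z=\one$. It acts semisimply on every term, by (G1) and Clifford's theorem, so its invariants and coinvariants have the same dimension.

Every simple $Z\neq\one$ fails to centralize at least $l$ of the $W_j$. Lemma \ref{lem:decay} then gives
\[
\sum_Ld(L)\dim(\mathbb U_L')_\Phi\leq d(X)^2\rho^{\,l}\sum_Ld(L)\dim M_L .
\]
Hence we can choose $L$ with $M_L\neq0$ and $\dim(\mathbb U_L')_\Phi\leq d(X)^2\rho^{\,l}\dim M_L$.

Each degree occurring in $M_L$ is a sum of $n$ elements of a fixed finite set. The number of such degrees is therefore bounded by a polynomial in $l$. So for large $l$ some graded piece of $M_L$ has dimension greater than $\dim U\cdot\dim(\mathbb U'_L)_\Phi$. This piece contains a vector $x\neq0$ such that $\ker u^*\otimes x$ maps to zero in $(\mathbb U'_L)_\Phi$. In other words,
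\[
\ker u^*\otimes x\subseteq\sum_{g\in\Phi}(g-1)\mathbb U_L .
\]
Take a form on $\mathbb U_L$ as in (G2). The right-hand side is orthogonal to the $\Phi$-invariant vector $u\otimes x$. Since $x$ is homogeneous, the restriction of this form to $U\otimes x\cong U$ has the required properties. We denote it by $\langle\,,\rangle$.

The vector $u$ is homogeneous, as it spans the summand of $U$ in which $X^*\otimes X$ fuses to $\one$. Hence $\langle u,u\rangle\neq0$ and $u^*=\langle-,u\rangle/\langle u,u\rangle$. The invariants of $PB_3$ in $U$ form a graded subspace, by (G3). Their orthogonal complement is then graded too, and it is the sum of the non-trivial simple submodules. So $u_0$ and $u_1=u-u_0$ are orthogonal and lie in the same graded piece as $u$. The form is definite on that piece, and
\[
p(X,Y)=\frac{\langle u_0,u_0\rangle}{\langle u_0,u_0\rangle+\langle u_1,u_1\rangle}\in[0,1].
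\]
If $p(X,Y)=1$, then $u_1=0$ and $c_2^2u=u$. By rigidity this means that $c^2$ is the identity on $X\otimes Y$.
\end{proof}

\begin{theorem}\label{thm:modular}
Let $X,Y$ be simple objects of a modular category, possibly equal, with $\theta_X^2=\theta_Y^2=1$. If $X$ does not centralize $Y$, then $(X^*\oplus X\oplus Y^*\oplus Y)^{\oplus m}$ has infinite combinatorial rank for all large $m$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:retract} it suffices to find one such $m$. Take $m=2k$ and write the object as $V=\bigoplus_{i\in I_1\sqcup I_2}(X_i^*\oplus X_i)$, where $X_i=X$ for $i\in I_1$ and $X_i=Y$ for $i\in I_2$. Proposition \ref{pro:quadratic} provides a triple $(\beta_i,\xi_i,\varphi_i)$ for each $i$, and together they form a Frobenius datum.

We make the same choices for all the indices in each $I_r$. Then $a_{ii}$ depends only on the part containing $i$, and not on $k$. For $i\neq j$ we have
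\[
a_{ij}=-4\bigl(1-p(X_i,X_j)\bigr)-4\bigl(1-p(X_i,X_j^*)\bigr).
\]
By Proposition \ref{pro:positive}, this is real and non-positive, and it is negative when $i$ and $j$ lie in different parts. For large $k$ the Lie algebra $\mathfrak n(A)$ is not solvable, by Lemma \ref{lem:free}. Theorem \ref{thm:lie} then gives $\kappa(V)=\infty$.
\end{proof}

\section{Example on diagonal braidings}\label{sec:5}

Let $V$ be a complex vector space with a finite basis $(x_i)$ and with braiding $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$. We assume that $q_{ii}$ is a root of unity of order $N_i\geq2$. We also assume that $V$ is of Cartan type, that is, $q_{ij}q_{ji}=q_{ii}^{-m_{ij}}$ with $0\leq m_{ij}<N_i$ for $i\neq j$. Put $m_{ii}=-2$. The normal elements used here are Lusztig's divided powers, and the Lie algebra that they produce is the one expected from \cite{Lu,AAR}.

\begin{proposition}\label{pro:cartan}
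The rank $\kappa(V)$ is at least the derived length of $\mathfrak n(C)$, where $C=(-m_{ij}N_j/N_i)$.
\end{proposition}

\begin{proof}
We can twist the monoidal structure of the identity functor of multigraded vector spaces by a bicharacter. By Lemma \ref{lem:retract}, it follows that $\kappa(V)$ depends only on the $q_{ii}$ and on the products $q_{ij}q_{ji}$. So we may assume that $q_{ji}=1$ for $i<j$. Then $q_{ij}^{N_i}=q_{ji}^{N_i}=1$ for all $i,j$. Thus $V$ lies in the braided fusion category of vector spaces graded by $\prod_i\mathbb Z/N_i$, in which the word $x_i^{\otimes N_i}$ is invariant. Let $\xi_i\in\Sh(V)$ be this word, and let $\varphi_i\in T^*$ take its coefficient. As $x_i^{N_i}\in J$, the element $\varphi_i$ does not vanish on $J$.

Fix $i$ and write $x,q,N,\xi,\varphi$ for $x_i,q_{ii},N_i,\xi_i,\varphi_i$. We write $(k)$ and $(k)!$ for the $q$-numbers and $q$-factorials. Since $\Sy(x^k)=(k)!\,x^{\otimes k}$, the element $\oD\xi$ lifts to
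\[
\omega=\sum_{0<k<N}\frac{x^k\otimes x^{N-k}}{(k)!\,(N-k)!}.
\]
Also $[\xi,x]=0$, so we take $D_i(x)=0$. The coefficients of $x^N\otimes x$ and of $x\otimes x^N$ in $\Psi_i(x)=-[\omega,\Delta x]$ are $\gamma$ and $-\gamma$, where $\gamma=(1-q)/(N-1)!$. Hence $h_{ii}=2\gamma$.

Now let $j\neq i$ and put $y=x_j$, $a=q_{ij}$, $b=q_{ji}$, $m=m_{ij}$. The iterated braided commutators
\[
y_k=\sum_l(-1)^l\tbinom kl_qq^{\binom l2}a^l\,x^{k-l}yx^l
\]
satisfy the standard identities, valid for arbitrary $q,a,b$,
\[
x^ny=\sum_k\tbinom nk_qa^{n-k}y_kx^{n-k},\qquad\Sy(y_k)=(k)!\,\mu_k\,x^{\otimes k}\otimes y,\qquad\mu_k=\prod_{l=0}^{k-1}(1-q^lab).
\]
For indeterminate $q$, apply $\Sy$ to the first identity with $n=N$ and divide by $(N)!$. The result is a polynomial identity in $q,a,b$, which we specialize. Since $a^N=1$ and $\mu_k=0$ for $k>m$, it reads
\[
[\xi,y]=\Sy(w),\qquad w=\sum_{k=1}^m\frac{a^{-k}\,y_kx^{N-k}}{(k)!\,(N-k)!}.
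\]
So $\xi$ is normal. The bialgebra $T^*$ is the shuffle algebra of a braiding of the same kind, so $\varphi$ is normal too.

We have $\partial_\varphi(x^{N-l}yx^l)=(b^l-a^{-l})y$. The $q$-binomial theorem then gives $\partial_\varphi(y_kx^{N-k})=b^{-k}\mu_k\,y$ for $k\geq1$. Moreover $(k)!\,(N-k)!=(-1)^{k-1}q^{\binom k2}(k)\,(N-1)!$. By \eqref{eq:h},
\[
h_{ij}=\sum_{k=1}^m\frac{q^{mk}\mu_k}{(k)!\,(N-k)!}=-\gamma\sum_{k=1}^m\frac{(1-q^m)(1-q^{m-1})\cdots(1-q^{m-k+1})}{1-q^k}=-\gamma m .
\]
The last equality is an identity of Euler. To check it, put $\Pi_k=\prod_{l=1}^k(1-q^{m-l})$. The difference between the sums for $m$ and for $m-1$ is $\sum_{k=1}^m(\Pi_{k-1}-\Pi_k)=1$.

Thus the $i$-th row of the matrix of the datum is $(-\gamma\,m_{ij}N_j)_j$, a non-zero multiple of the $i$-th row of $C$. We conclude by Theorem \ref{thm:lie}.
\end{proof}

\begin{corollary}\label{coro:flip}
Let $q\neq\pm1$ be a root of unity. For all large $m$, the space $\CC^m$ with braiding $x\otimes y\mapsto q\,y\otimes x$ has infinite combinatorial rank.
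\end{corollary}

\begin{proof}
If $N$ is the order of $q$, then all the off-diagonal entries of $C$ equal $2-N<0$. Apply Proposition \ref{pro:cartan} and Lemmas \ref{lem:free} and \ref{lem:retract}.
\end{proof}

\begin{example}
For $q=\sqrt{-1}$ one can take $m=2$. Indeed $C$ is then the Cartan matrix of $\widehat{\mathfrak{sl}}_2$, and $\mathfrak n(C)$ contains the non-solvable Lie algebra $\mathfrak{sl}_2\otimes z\CC[z]$. For $C$ of type $A_n$ the bound of Proposition \ref{pro:cartan} is $\lfloor\log_2n\rfloor+1$, which is the value found in \cite{KA} for the small quantum group.
\end{example}

\section{Conclusions}\label{sec:6}

We now combine the two examples and return to the questions of \cite{AM}.

\begin{theorem}\label{thm:center}
Let $\mathcal A\neq\Vect$ be a spherical fusion category over $\CC$. Then its Drinfeld center contains an object of infinite combinatorial rank.
\end{theorem}

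\begin{proof}
The center $\C$ is modular. Let $R\in\C$ be the image of $\one$ under the right adjoint of the forgetful functor. It is a connected \'etale algebra with $d(R)^2=d(\C)$, and the pairing $R\otimes R\to R\to\one$ is non-degenerate \cite[Section 3]{DMNO}. This pairing is invariant under the braiding. Hence $\theta_X^2=1$ for every simple summand $X$ of $R$. If $R$ does not centralize itself, Theorem \ref{thm:modular} applies.

Otherwise $R$ generates a symmetric subcategory $\mathcal E$. Since $\mathcal E$ lies in its own centralizer, $d(\mathcal E)\leq d(R)$. The category of $R$-modules in $\mathcal E$ has dimension $d(\mathcal E)/d(R)$ \cite[Section 3]{DMNO}. So it is $\Vect$, and the free module functor is a symmetric fibre functor on $\mathcal E$. Thus $\mathcal E=\mathrm{Rep}(G)$ for a finite group $G$ with $|G|^2=d(\C)>1$. By \cite[Section 4.4.10]{DGNO}, $\C$ is then the center of $\Vect_G^\omega$ for some $3$-cocycle $\omega$.

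The objects of this center are $G$-graded spaces with a twisted action of $G$. The braiding sends $x\otimes y$ to $(g\cdot y)\otimes x$ when $x$ has degree $g$. Choose $g\neq1$ and a simple object $M$ with $M_g\neq0$. Then $g$ acts on $M_g$ by a root of unity $q$, and $\theta_M^2=q^2$.

Suppose that $q=\pm1$. The object $M$ does not centralize $\mathrm{Rep}(G)$, whose simple objects satisfy $\theta^2=1$. So Theorem \ref{thm:modular} applies again.

Suppose that $q\neq\pm1$. The action of $g$ preserves both $M_g$ and $\bigoplus_{h\neq g}M_h$. Hence $M_g^{\oplus m}$ is a retract of $M^{\oplus m}$ as a braided object of $\Vect_G^\omega$, and its braiding is $q$ times the flip. Since $H^3(\mathbb Z,\CC^\times)=0$, there is an exact faithful monoidal functor $\Vect_{\mathbb Z}\to\Vect_G^\omega$ sending degree $1$ to degree $g$. By Lemma \ref{lem:retract} and Corollary \ref{coro:flip}, $\kappa(M^{\oplus m})=\infty$ for large $m$.
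\end{proof}

\begin{theorem}\label{thm:hopf}
Let $H$ be a finite-dimensional semisimple Hopf algebra over a field $\Bbbk$ of characteristic zero. The following are equivalent.
\begin{enumerate}
\item $H=\Bbbk$.
\item Every object of $\yd$ has combinatorial rank at most one.
\item Every finite-dimensional object of $\yd$ has finite combinatorial rank.
\item The adjunction $(\widetilde T_N,P_N)$ is idempotent for some $N$.
\item The monadic decomposition of $P:\Bialg(\yd)\to\yd$ has finite length.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) and (5) is recalled in \cite[Example 7.7 and Remark 7.8]{AM}. Clearly (2) implies (3) and (5) implies (4). By Theorem \ref{thm:AM}, (4) implies (3).

Assume that $H\neq\Bbbk$. Let $V$ be the regular module of the Drinfeld double, regarded as an object of $\yd$. We show that $\kappa(V^{\oplus m})=\infty$ for large $m$, so that (3) fails. The Hopf algebra $H$ is defined over a finitely generated subfield of $\Bbbk$, which embeds in $\CC$. Extension of scalars preserves semisimplicity and, by Lemma \ref{lem:retract}, the rank. So we may assume that $\Bbbk=\CC$.

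Then $S^2=\id$ and the finite-dimensional objects of $\yd$ form the center of the spherical fusion category $\mathrm{Rep}(H)$. By Theorem \ref{thm:center} one of them has infinite rank. It is a direct summand of $V^{\oplus m}$ for large $m$, and we conclude by Lemma \ref{lem:retract}.
\end{proof}

\begin{remark}
For Hopf algebras Section \ref{sec:5} can be avoided. Let $H'$ be $H$ with the adjoint action and the regular coaction. Let $H''$ be $H$ with the regular action and the coaction $a\mapsto a_1S(a_3)\otimes a_2$. Since $S^2=\id$, the twist $x\mapsto x_{-1}x_0$ is the identity on both. On $H'\otimes H''$ we have $(\varepsilon\otimes\id)c^2(a\otimes1)=a$, so $H'$ does not centralize $H''$ unless $H=\Bbbk$. Theorem \ref{thm:modular} therefore applies directly.
\end{remark}

\begin{corollary}
Let $H=\bigoplus_{n\geq0}H_n$ be a finite-dimensional graded Hopf algebra in characteristic zero, with $H_0\neq\Bbbk$ semisimple. Then $\yd$ contains a finite-dimensional object of infinite combinatorial rank, and the monadic decomposition of $P$ does not stop.
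\end{corollary}

\begin{proof}
Take a finite-dimensional Yetter--Drinfeld module $V$ over $H_0$ of infinite rank. Then $W=H\otimes_{H_0}V$, with coaction $h\otimes v\mapsto h_1v_{-1}S(h_3)\otimes(h_2\otimes v_0)$, is an object of $\yd$. It is graded by $\mathbb N$, with $W_0=V$, and its braiding preserves the total degree. So $V$ is a retract of $W$ as a braided vector space. Apply Lemma \ref{lem:retract} and Theorem \ref{thm:AM}.
\end{proof}

This covers every finite-dimensional coradically graded pointed Hopf algebra $H\neq\Bbbk$ in characteristic zero. It also covers their cocycle deformations, which have the same categories of Yetter--Drinfeld modules.

\begin{remark}
We have not treated arbitrary non-semisimple Hopf algebras, or positive characteristic. There the splitting $E=E_0\oplus E_1$ in Proposition \ref{pro:quadratic} may fail. Nor have we proved that every non-symmetric braided fusion category over $\CC$ contains an object of infinite rank. The Fibonacci category, for instance, has no non-trivial simple object with twist $\pm1$. Theorem \ref{thm:lie} allows normal elements of any degree, so an analogue of Propositions \ref{pro:quadratic} and \ref{pro:positive} in higher degree is a natural next step.
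\end{remark}

\end{document}
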